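\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\an}{\mathrm{an}}

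\title{Transversality and the local Fontaine--Mazur problem in rigid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which $p$-adic Galois representations of a $p$-adic field occur in the étale cohomology of smooth proper rigid spaces. When the residue field is $\overline{\mathbb{F}}_p$, we show that all crystalline representations with given Hodge--Tate weights occur as subquotients, up to Tate twist, if and only if these weights lie in an interval of length one. For any other weights those which occur form a meagre set, and we write down irreducible ones which do not. When the residue field is finite we obtain analogous results for direct summands. An example shows that in this case transversality alone cannot control subquotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In his work on $p$-divisible groups, Tate asked whether the $p$-adic cohomology of a smooth proper variety over a $p$-adic field has a Hodge decomposition, and he suggested that the same might hold for rigid spaces. Fontaine turned this question into a hierarchy of conditions on Galois representations: crystalline, semistable, de Rham. By the theorems of Colmez--Fontaine \cite{CF} and Berger \cite{Be}, de Rham representations are classified by filtered modules. By a theorem of Scholze \cite{Sch}, the cohomology of every smooth proper rigid space is de Rham.

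Less is known in the opposite direction. Over a number field, Fontaine and Mazur \cite{FM} conjecture that an irreducible representation which is de Rham at $p$ and unramified almost everywhere comes from geometry. Over a $p$-adic field there are positive results for Hodge--Tate weights $0$ and $1$, such as the work of Volkov \cite{Vo} on abelian varieties over $\Qp$. Rigid spaces also give more room than algebraic varieties, because they need not carry a polarization. Petrov \cite{Pe} uses this freedom to violate Hodge symmetry. The purpose of this paper is to determine for which weights the local analogue of the Fontaine--Mazur conjecture holds when all smooth proper rigid spaces are allowed.

\subsection{Motivation}

Let $K$ be a finite extension of $\Qp$ or of $\Qb := W(\Fb)[1/p]$. We say that a $p$-adic representation of $G_K$ is \emph{geometric} if it is a subquotient of a finite direct sum of representations
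\[
H^n_{\text{ét}}(X_{\overline K},\Qp)(m),
\]
where $X$ is a smooth proper rigid space over $K$ and $m \in \mathbb{Z}$. We say that it is \emph{split geometric} if it is a direct summand of such a sum.

\medskip
\noindent\emph{Question}: Which de Rham representations of $G_K$ are geometric?
\medskip

When the residue field is finite, one must at least impose a condition on the eigenvalues of Frobenius. When the residue field is $\Fb$ there is no such condition. Indeed, by the theorems of Dieudonné--Manin and Honda--Tate, every isocrystal is then a sum of twists of factors of isocrystals of abelian varieties. In this case the question concerns only the Hodge filtration.

\subsection{Geometric representations of inertia groups}

A \emph{Hodge type} is a sequence of integers $\mu=(\mu_1\le \dots\le\mu_r)$, and its \emph{level} is $\mu_r-\mu_1$. If $D$ is a $(\varphi,N,G_K)$-module of rank $r$, let $\Fl_\mu(D_K)$ be the variety of filtrations of $D_K$ with jumps $\mu$. An admissible filtration $F$ defines a de Rham representation $V(D,F)$, cf. \S\ref{filtered}. We call $F$ (split) geometric if it is admissible and $V(D,F)$ is (split) geometric.

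\begin{thm}\label{main}
Let $K$ be a finite extension of $\Qb$ and let $\mu$ be a Hodge type.
\begin{enumerate}
\item If $\mu$ has level at most $1$, then every potentially crystalline representation of type $\mu$ is split geometric.
\item If $\mu$ has level at least $2$, then for every $(\varphi,N,G_K)$-module $D$ the geometric filtrations form a meagre subset of $\Fl_\mu(D_K)(K)$. Moreover, there are irreducible crystalline representations of type $\mu$ which are not geometric.
\end{enumerate}
\end{thm}

The obstruction persists if we prescribe a polarization or any other reductive structure. We show in Corollary \ref{reductive} that the geometric points are meagre in the flag variety of every non-minuscule cocharacter.

\subsection{Counterexamples}

The representations in part (2) can be written down. In Theorem \ref{explicit} we do this for every type of level at least $2$. The simplest case is the following.

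For $x\in W(\Fb)\smallsetminus\Zp$, let $V_x$ be the irreducible crystalline representation of $G_{\Qb}$ whose filtered module is
\[
D=\Qb^{\,2},\qquad \varphi=p\sigma,\qquad F^0=D,\quad F^1=F^2=\Qb\cdot(1,x),\quad F^3=0 .
\]
It satisfies a criterion in the style of Liouville.

\begin{thm}\label{liouville}
Write $x=\sum_{n\ge0}[a_n]p^n$ with $a_n\in\Fb$. If $V_x$ is geometric, then there is a constant $C$ such that $[\mathbb{F}_p(a_0,\dots,a_{n-1}):\mathbb{F}_p]\le C^n$ for all $n\geq 1$.
\end{thm}

A representation which is not geometric remains so on every open subgroup (Lemma \ref{induction}). If it is irreducible, it does not occur in the cohomology of any algebraic variety either, proper or not (Remark \ref{varieties}).

\subsection{Finite residue fields}

Let $m(\mu)$ be the number of pairs $(i,j)$ with $\mu_i-\mu_j\ge2$. It is positive exactly when the level is at least $2$.

\begin{thm}\label{finite}
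Let $K$ be a finite extension of $\Qp$.
\begin{enumerate}
\item Let $V$ be a representation of level at most $1$, twisted so that its jumps lie in $\{0,1\}$. Suppose that $V$ becomes crystalline over a finite extension with residue field of order $q=p^f$, and that $\varphi^f$ is semisimple with eigenvalues which are Weil $q$-integers of weight one. Then $V$ is split geometric.
\item If $[K:\Qp]\,m(\mu)>\dim_{\Qp}\End(D)$, then the split geometric filtrations have measure zero in $\Fl_\mu(D_K)(K)$.
\item Up to isomorphism, there are only countably many split geometric representations of $G_K$ in which no two Hodge--Tate weights differ by exactly $1$.
\end{enumerate}
\end{thm}

For a finite residue field we do not settle the question for subquotients. Example \ref{escape} gives a family satisfying Griffiths transversality whose subrepresentations violate the conclusion of (3). The table below records how large the geometric locus is.

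\begin{center}
\begin{tabular}{|p{4.3cm}|p{2.6cm}|p{4.3cm}|}
\hline
 & residue field $\Fb$ & finite residue field\\ \hline
level $\le1$, potentially crystalline & everything & everything, under the condition in Theorem \ref{finite}(1)\\ \hline
level $\ge2$, direct summands & meagre & measure zero, once $[K:\Qp]$ is large\\ \hline
level $\ge2$, subquotients & meagre & not settled here\\ \hline
\end{tabular}
\end{center}

\subsection{Method and earlier work}

The underlying idea is due to Griffiths \cite{Gr}. Over $\mathbb{C}$ there are countably many families of projective varieties and their period maps are horizontal, so they miss most points of a period domain whose horizontal distribution is proper. The role of transversality for $p$-adic period maps is well known, cf. \cite{Sch} and the work of Howe and Klevdal \cite{HK}, and experts may well expect a negative answer to the question. We are not aware of a proof in the literature.

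Two points need an argument. The first is that rigid spaces do not fall into countably many algebraic families. We count instead the special fibres of their formal models, using the spreading out technique of Conrad and Gabber (cf. \cite[\S13]{BMS}). Combined with the monodromy theorem of Shimizu \cite{Sh}, this gives in \S\ref{periods} a countable set of period maps which accounts for all smooth proper rigid spaces.

The second point is that an isocrystal has continuous families of subobjects, whereas a rational vector space has only countably many subspaces. Hence the subquotients of a horizontal family need not move horizontally. When the residue field is $\Fb$, the subobjects vary in a locally compact space while $K$ is not locally compact. We exploit this difference in \S\ref{inertia}.

The positive statements, Theorems \ref{main}(1) and \ref{finite}(1), are standard consequences of the theorems of Kisin, Honda--Tate and Serre--Tate. We include them to show that the condition on the level is sharp.

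\medskip
\noindent\textit{Notation:} Throughout, $K$ is a finite extension of $\Qp$ or of $\Qb$, with residue field $k$ and $K_0:=W(k)[1/p]$. We normalize $|p|=p^{-1}$ and write $\sigma$ for the Frobenius of $K_0$. Balls are closed balls. Since $k$ is countable, the $K$-points of an affinoid form a second countable topological space.

\section{Period maps of rigid spaces}\label{periods}

In this section we recall the classification of de Rham representations. We then show that countably many period maps describe the cohomology of all smooth proper rigid spaces over $K$.

\subsection{Filtered modules}\label{filtered}

A \emph{$(\varphi,N,G_K)$-module} is a finite dimensional $L_0$-vector space $D$, where $L/K$ is finite Galois, with the following structures: a bijective semilinear map $\varphi$, a linear map $N$ such that $N\varphi=p\varphi N$, and a semilinear action of $\Gal(L/K)$ commuting with both. We allow ourselves to enlarge $L$. Put $D_L:=D\otimes_{L_0}L$ and $D_K:=D_L^{\Gal(L/K)}$. Morphisms between two such modules form a finite dimensional $\Qp$-vector space.

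By \cite{CF} and \cite{Be}, Fontaine's covariant functor is an equivalence between de Rham representations of $G_K$ and pairs $(D,F)$, where $F$ is an \emph{admissible} filtration of $D_K$. This means that $t_H(D_1)\le t_N(D_1)$ for every subobject $D_1$, with equality for $D_1=D$. We write $V(D,F)$ for the inverse functor. Subrepresentations correspond to the subobjects for which equality holds. These subobjects and the corresponding quotients carry the induced filtrations.

\begin{defi}
Let $W$ be a vector space and $F\in\Fl_\mu(W)$. The tangent space at $F$ is $\End(W)/F^0\End(W)$. Its \emph{horizontal} subspace is $F^{-1}\End(W)/F^0\End(W)$. A morphism to $\Fl_\mu(W)$ is \emph{horizontal} if the image of its differential lies in this subspace at every point. It is \emph{nowhere horizontal} if this happens at no geometric point.
\end{defi}

The horizontal subspace has codimension $m(\mu)$. It is zero exactly when no two of the $\mu_i$ differ by $1$.

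\begin{lem}\label{induction}
Let $L/K$ be finite and let $V$ be a representation of $G_K$. If $V|_{G_L}$ is geometric (resp. split geometric), then so is $V$.
\end{lem}

\begin{proof}
A smooth proper rigid space over $L$ is also smooth and proper over $K$. Its cohomology as a space over $K$ is induced from its cohomology as a space over $L$. Induction is exact and commutes with Tate twists, and $V$ is a direct summand of the representation induced from $V|_{G_L}$.
\end{proof}

\begin{rem}\label{varieties}
Let $X$ be any separated scheme of finite type over $K$. By resolution of singularities, each Jordan--Hölder factor of $H^n(X_{\overline K},\Qp)$ or $H^n_c(X_{\overline K},\Qp)$ occurs in a Tate twist of the cohomology of a smooth projective variety. Such a factor is therefore geometric in our sense.
\end{rem}

\subsection{Spreading out}

The next lemma is the argument of Conrad and Gabber, cf. \cite[Proposition 13.15, Corollary 13.16]{BMS}, together with a count of the choices made in it.

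\begin{lem}\label{spread}
There is a countable set of smooth proper morphisms $f\colon Y\to S$, with $S$ a smooth affinoid over $K$, such that every smooth proper rigid space over $K$ is isomorphic to the fibre of one of them at a $K$-point.
\end{lem}

\begin{proof}
Since $k$ is countable, there are countably many proper $k$-schemes $X_0$ up to isomorphism. Fix one. By \cite{Schl}, its flat deformations over Artinian local $\mathcal{O}_K$-algebras with residue field $k$ admit a versal formal deformation $\mathfrak{Y}\to\Spf R$. Here $R$ is a complete Noetherian local $\mathcal{O}_K$-algebra with residue field $k$.

The generic fibre $T$ of $\Spf R$ is a countable union of affinoids, and $\mathfrak Y$ induces a proper flat morphism $Y_T\to T$. The locus where this morphism is not smooth is Zariski closed, and so is its image in $T$ by properness. Let $T^\circ$ be the complement of this image, with its reduced structure. By taking successive singular loci we write $T^\circ$ as a union of smooth locally closed subspaces. We cover each of them by countably many affinoids and restrict $Y_T$ to these. As $X_0$ varies we obtain a countable set of families.

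Now let $X$ be smooth and proper over $K$. It has a flat formal model $\mathfrak X$, which is proper over $\mathcal{O}_K$ by \cite{Lu}. Take $X_0$ to be the special fibre of $\mathfrak{X}$. By versality, $\mathfrak X$ is the pullback of $\mathfrak Y$ along a map $R\to\mathcal{O}_K$. Hence $X$ is the fibre of $Y_T$ at a point $s\in T(K)$. As $Y_T\to T$ is flat and this fibre is smooth, $s$ lies in $T^\circ$.
\end{proof}

\subsection{A countable set of period charts}

\begin{defi}
A \emph{period chart} is a triple $(U,D,\Pi)$ where $U$ is a closed polydisc over $K$, $D$ is a $(\varphi,N,G_K)$-module, and $\Pi\colon U\to\Fl_\nu(D_K)^{\an}$ is a horizontal morphism of rigid spaces, for some type $\nu$, such that $\Pi(s)$ is admissible for all $s\in U(K)$.
\end{defi}

Let $f\colon Y\to S$ be a smooth proper morphism of smooth rigid spaces over $K$. We use the following results.

\begin{enumerate}
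\item[(a)] The sheaf $\mathbb{L}:=R^nf_*\Zp/\text{torsion}$ is a $\Zp$-local system whose stalks are the cohomology groups of the fibres modulo torsion \cite[Theorem 10.5.1]{SW}. It is de Rham, and $D_{\mathrm{dR}}(\mathbb L)$ is the relative de Rham cohomology with its Gauss--Manin connection and Hodge filtration \cite[Theorem 1.10]{Sch}. In particular, the filtration satisfies Griffiths transversality.
\item[(b)] For a de Rham $\Zp$-local system $\mathbb L$ on $S$, every classical point has an open neighbourhood $U$ such that $\mathbb L|_{U_L}$ is horizontal semistable for some finite Galois extension $L/K$. This is the monodromy theorem of Shimizu \cite{Sh}.
\end{enumerate}

In the situation of (b), the horizontal semistable period functor attaches to $\mathbb L|_U$ a single $(\varphi,N,G_K)$-module $D$. The space $D_K$ is a full space of horizontal sections of $D_{\mathrm{dR}}(\mathbb L)|_U$, and specialization at any $s\in U(K)$ identifies $D$ with the $(\varphi,N,G_K)$-module of $\mathbb L_s[1/p]$.

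\begin{prop}\label{atlas}
There is a countable set $\mathcal{C}$ of period charts with the following property. Every finite direct sum of representations $H^n_{\text{\rm ét}}(X_{\overline K},\Qp)(m)$, with $X$ smooth and proper over $K$, is isomorphic to $V(D,\Pi(s))$ for some $(U,D,\Pi)\in\mathcal C$ and some $s\in U(K)$.
\end{prop}

\begin{proof}
Take a family $f\colon Y\to S$ from Lemma \ref{spread} and an integer $n$. By (a) and (b), each point of $S(K)$ has a neighbourhood $U$ as in (b), which we may shrink to a polydisc. In the trivialization by horizontal sections, the Hodge filtration defines a morphism $\Pi\colon U\to\Fl_\nu(D_K)^{\an}$. This morphism is horizontal by Griffiths transversality, and
\[
H^n_{\text{ét}}(Y_{s,\overline K},\Qp)\simeq V(D,\Pi(s))\qquad\text{for all } s\in U(K).
\]
Since $S(K)$ is second countable, countably many such $U$ cover it. Let $\mathcal C$ consist of these charts for all $f$ and $n$, their Tate twists, and the finite direct sums of the latter, formed over the product of the polydiscs.
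\end{proof}

\section{Geometric representations of inertia groups}\label{inertia}

Except in \S\ref{levelone}, we assume in this section that $k=\Fb$. We introduce a class of small subsets of $K^d$ and show that the geometric filtrations belong to it.

\subsection{Thin sets}

\begin{defi}
Let $d\ge1$. A closed subset $P\subset K^d$ is \emph{narrow} if there are an index $i$ and a constant $C$ with the following property: for all $n\ge1$, every line parallel to the $i$-th axis meets $P$ in a set which can be covered by at most $C^n$ balls of radius $p^{-n}$. A subset of $K^d$ is \emph{thin} if it is contained in a countable union of narrow sets.
\end{defi}

Since $k$ is infinite, a ball in $K$ is not a finite union of strictly smaller balls. Hence narrow sets have empty interior, and thin sets are meagre.

\begin{lem}\label{key}
Let $L/K$ be finite and let $Z$ be a rigid space over $L$ which is a countable union of affinoids. Let $a\colon Z\to\A^{m,\an}_L$ and $b\colon Z\to\A^{d,\an}_L$ be morphisms. Suppose that
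\[
db\big(\ker(da\colon T_zZ\to L^m)\big)\ne L^d\qquad\text{for every } z\in Z(L),
\]
where $T_zZ$ is the Zariski tangent space. Then for every finite dimensional $\Qp$-subspace $\Theta\subset L^m$, the set
\[
K^d\cap\{\,b(z)\mid z\in Z(L),\ a(z)\in\Theta\,\}
\]
is thin.
\end{lem}

\begin{proof}
The hypothesis passes to locally closed subspaces of $Z$. By generic smoothness and Noetherian induction, the points of an affinoid lie in finitely many smooth locally closed subspaces on which $(a,b)$ has constant rank. We may therefore assume that $Z$ is smooth and that $(a,b)$ has constant rank. Since $Z(L)$ is second countable, it suffices to treat a neighbourhood of a given point $z\in Z(L)$.

We apply the constant rank theorem in characteristic zero \cite[Part II, Chapter III, \S10]{Se}. It shows that $(a,b)$ maps a neighbourhood of $z$ onto an $L$-analytic submanifold $I\subset L^m\times L^d$, whose tangent space at the image of $z$ is the image of $T_zZ$. This tangent space meets $0\times L^d$ in $db(\ker da)$. By hypothesis it does not contain the $i$-th basis vector of $L^d$ for some $i$.

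Hence, near the image of $z$, there is an analytic function which vanishes on $I$ and whose derivative in $x_i$ is nonzero. By the implicit function theorem we may shrink the neighbourhood so that
\[
I\subset\{(t,x)\mid t\in B,\ x'\in B',\ x_i=\psi(t,x')\}.
\]
Here $x'=(x_j)_{j\ne i}$, the sets $B\subset L^m$ and $B'\subset L^{d-1}$ are balls, and $\psi\colon B\times B'\to L$ is analytic and Lipschitz.

The set $B\cap\Theta$ is a closed bounded subset of a finite dimensional $\Qp$-vector space. It is therefore compact, and it can be covered by $C^n$ balls of radius $p^{-n}$ for some $C$. Put
\[
P:=\{x\in K^d\mid x'\in B',\ x_i=\psi(t,x')\text{ for some }t\in B\cap\Theta\}.
\]
This set is closed because $B\cap\Theta$ is compact. It is narrow because $\psi$ is Lipschitz. It contains all the points under consideration which come from the chosen neighbourhood.
\end{proof}

\subsection{Subquotients}

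\begin{prop}\label{thin}
Let $D'$ be a $(\varphi,N,G_K)$-module and let $\beta\colon\A^d_K\to\Fl_\mu(D'_K)$ be a nowhere horizontal morphism. Then the set of $x\in K^d$ for which $\beta(x)$ is geometric is thin.
\end{prop}

\begin{proof}
By Proposition \ref{atlas} we may fix a period chart $(U,D,\Pi)$. We then consider only those $x$ for which $V(D',\beta(x))$ is a subquotient of $V(D,\Pi(s))$ for some $s\in U(K)$. Choose $L/K$ over which both $D$ and $D'$ are defined. Note that $L_0=K_0$.

For such an $x$ there are subobjects $D_1\subset D_2\subset D$ and an isomorphism $D_2/D_1\simeq D'$ under which $\Pi(s)$ induces $\beta(x)$. We now forget $N$ and the Galois action. The category of isocrystals over $K_0$ is semisimple. Hence there is an isomorphism of isocrystals
\[
g\colon D\xrightarrow{\ \sim\ }W:=A\oplus D'\oplus Q
\]
with $g(D_1)=A$ and $g(D_2)=A\oplus D'$, which induces the given isomorphism on $D_2/D_1$. There are finitely many possibilities for the isomorphism classes of $A$ and $Q$, so we may fix them.

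Let $\mathbf P\subset\GL(W_L)$ be the stabilizer of the flag $A_L\subset A_L\oplus D'_L$. It has finitely many orbits on $\Fl_\nu(W_L)$, where $\nu$ is the type of $\Pi$. We may thus also fix the orbit $O$ which contains $g\Pi(s)$. Passing to the induced filtration on $D'_L$ defines a morphism
\[
\gr\colon O\to\Fl_\mu(D'_L),
\]
which is equivariant for the homomorphism $\mathbf P\to\GL(D'_L)$.

Consider the locally closed subspace
\[
Z\subset\Isom(D_L,W_L)^{\an}\times U_L\times\A^{d,\an}_L
\]
of triples $(g,s,x)$ with $g\Pi(s)\in O$ and $\gr(g\Pi(s))=\beta(x)$. Here $g$ runs over all linear isomorphisms, and $Z$ has its structure as a fibre product. Put $a(g,s,x)=g\in\Hom_L(D_L,W_L)$ and $b(g,s,x)=x$. Let $\Theta$ be the space of morphisms of isocrystals $D\to W$, which has finite dimension over $\Qp$. The points $x$ under consideration lie in $b(a^{-1}(\Theta))$. It remains to check the hypothesis of Lemma \ref{key}.

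Let $(0,\dot s,\dot x)$ be a tangent vector of $Z$ at $(g,s,x)$, and put $\Phi:=g\Pi(s)$. The vector $d(g\Pi)(\dot s)$ is tangent to $O$, so it is represented by some $\eta\in\Lie\mathbf P$. It is also horizontal, so $\eta(\Phi^j)\subset\Phi^{j-1}$ for all $j$. By equivariance, $d\beta(\dot x)$ is represented by the endomorphism $\bar\eta$ of $D'_L$ induced by $\eta$.

An element of $\beta(x)^j$ lifts to some $w\in\Phi^j\cap(A_L\oplus D'_L)$, and then $\eta(w)\in\Phi^{j-1}\cap(A_L\oplus D'_L)$. Hence $\bar\eta(\beta(x)^j)\subset\beta(x)^{j-1}$, which says that $d\beta(\dot x)$ is horizontal. As $\beta$ is nowhere horizontal, the vectors $\dot x$ with this property form a proper subspace of $L^d$.
\end{proof}

\begin{cor}\label{reductive}
Let $D$ be a $(\varphi,N,G_K)$-module, $G\subset\GL(D_K)$ a connected reductive group and $\lambda\colon\mathbb{G}_m\to G$ a cocharacter over $K$ which is not minuscule. Let $M$ be the $G$-orbit of the filtration $F_\lambda$ defined by $\lambda$. Then the geometric filtrations form a meagre subset of $M(K)$.
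\end{cor}

\begin{proof}
The tangent space of $M$ at $F$ is the image of $\Lie G$. It is horizontal if and only if $\Lie G\subset F^{-1}\End(D_K)$. This would mean that all weights of $\lambda$ on $\Lie G$ are at least $-1$, so that $\lambda$ is minuscule. Hence the inclusion of $M$ is nowhere horizontal.

The group $G(K)$ acts transitively on $M(K)$. Thus $M(K)$ is covered by finitely many $G(K)$-translates of the big cell through $F_\lambda$, and each of these is an affine space over $K$. We apply Proposition \ref{thin} to each translate.
\end{proof}

We also need to know that most filtrations are admissible. The existence of admissible filtrations is a theorem of Fontaine and Rapoport \cite{FR}. The form that we require follows from Lemma \ref{key}.

\begin{defi}
Let $D$ be an isocrystal of rank $r$ over $K_0$. A filtration $F\in\Fl_\mu(D_K)(K)$ is \emph{in general position} if every sub-isocrystal $D_1$ satisfies $t_H(D_1)=\mu_1+\dots+\mu_{r_1}$, where $r_1$ is the rank of $D_1$. We say that $D$ is \emph{compatible with $\mu$} if its Newton polygon lies on or above the Hodge polygon of $\mu$ and has the same endpoints.
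\end{defi}

\begin{lem}\label{general}
Let $\mu$ have positive level and let $\beta\colon\A^d_K\to\Fl_\mu(D_K)$ be an open immersion.
\begin{enumerate}
\item The set of $x\in K^d$ for which $\beta(x)$ is not in general position is thin.
\item If $D$ is compatible with $\mu$ and $F$ is in general position, then $F$ is admissible. If moreover $D$ is isoclinic, then $V(D,F)$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By semisimplicity, every sub-isocrystal has the form $g(A)$, where $g$ is an automorphism of the isocrystal $D$ and $A$ belongs to a finite list. The stabilizer of $A_K$ in $\GL(D_K)$ has finitely many orbits on $\Fl_\mu(D_K)$. On the open orbit, the jumps induced on $A_K$ are the smallest $\operatorname{rk}A$ entries of $\mu$.

For each of the other orbits $O$, we apply Lemma \ref{key} to
\[
Z=\{(g,x)\in\GL(D_K)^{\an}\times\A_K^{d,\an}\mid g^{-1}\beta(x)\in O\},
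\]
with $a=g$, $b=x$ and $\Theta=\End(D)$. The hypothesis holds because $O$ is smooth of dimension less than $d$.

(2) Compatibility gives $t_N(D_1)\ge\mu_1+\dots+\mu_{r_1}=t_H(D_1)$, with equality for $D_1=D$. If $D$ is isoclinic, then $t_N(D_1)=\frac{r_1}{r}(\mu_1+\dots+\mu_r)$. Since the level is positive, the inequality is then strict for $0<r_1<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The first assertion is Corollary \ref{reductive} for $G=\GL(D_K)$. For the second, let $D$ be the isoclinic isocrystal of rank $r$ and slope $(\mu_1+\dots+\mu_r)/r$, and let $\beta$ be a big cell of $\Fl_\mu(D_K)$. By the Baire category theorem, some $x\in K^d$ avoids the thin sets of Proposition \ref{thin} and Lemma \ref{general}(1). The representation $V(D,\beta(x))$ is then crystalline, irreducible and not geometric.
\end{proof}

\subsection{Representations of level at most one}\label{levelone}

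Here $k$ may be finite or equal to $\Fb$.

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{finite}(1)]
By twisting and by Lemma \ref{induction}, we may assume that $V$ is crystalline with jumps in $\{0,1\}$. When $k$ is finite we may also assume that it has order $q$. By \cite[Corollary 2.2.6]{Ki}, the dual of $V$ is the rational Tate module of a $p$-divisible group $H$ over $\mathcal{O}_K$.

We claim that there is an abelian variety $A$ over $k$ such that $A[p^\infty]$ is isogenous to $H_k\times H'$ for some $p$-divisible group $H'$. If $k=\Fb$, this holds because every slope in $[0,1]$ occurs in some abelian variety \cite{Ta}. If $k$ is finite, the isocrystal of $H_k$ is semisimple since $\varphi^f$ is. Each simple factor is determined by the minimal polynomial of $\varphi^f$ over $\Qp$. A root of this polynomial is a Weil $q$-integer of weight one, and the factor occurs in the abelian variety which Honda--Tate theory attaches to this root (loc. cit.). This proves the claim.

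After replacing $A$ by an isogenous abelian variety, we have $A[p^\infty]\simeq H_k\times H'$. Lift $H'$ to a $p$-divisible group $\widetilde H'$ over $\mathcal{O}_K$, cf. \cite{Il}. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Ka}, there is a formal abelian scheme $\mathfrak A$ over $\mathcal{O}_K$ whose $p$-divisible group is $H\times\widetilde H'$. Its generic fibre is a smooth proper rigid space. The first cohomology group of this space is dual to the rational Tate module of $H\times\widetilde H'$, and so it has $V$ as a direct summand.
\end{proof}

\subsection{Explicit counterexamples}

We now take $K=\Qb$. The group $\Gamma:=\Gal(\Fb/\mathbb{F}_p)\simeq\widehat{\mathbb Z}$ acts continuously on $K$ by isometries. Every isocrystal over $K$ can be written as $D=K\otimes_{\Qp}D_0$ with $\varphi=\sigma\otimes\varphi_0$. Fix such a presentation, a type $\mu$ of level at least $2$, and a big cell $\beta\colon\A^d\to\Fl_\mu(D_0)$ defined over $\Qp$.

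Let $E\subset K^d$ be the set of $x$ such that $\beta(x)$ is either geometric or not in general position.

\begin{lem}\label{orbit}
If $x\in E$, then some nonempty open subset of the orbit $\Gamma x$ is contained in a narrow set.
\end{lem}

\begin{proof}
The set $E$ is thin by Proposition \ref{thin} and Lemma \ref{general}. It is also stable under $\Gamma$. Indeed, for $\gamma\in\Gamma$, base change along $\gamma\colon K\to K$ takes the filtered isocrystal $(D,\beta(x))$ to $(D,\beta(\gamma x))$. It takes smooth proper rigid spaces to smooth proper rigid spaces, compatibly with cohomology and with Fontaine's functors.

Thus the compact metric space $\Gamma x$ is covered by countably many narrow sets. These are closed, and we conclude by the Baire category theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Here $d=1$. By Lemma \ref{orbit} and compactness, $\Gamma x$ is covered by finitely many $\Gamma$-translates of one narrow set. Hence, for some $C$, it can be covered by $C^n$ balls of radius $p^{-n}$. The number of such balls which meet $\Gamma x$ is the size of the orbit of $x$ modulo $p^n$, and this is $[\mathbb{F}_p(a_0,\dots,a_{n-1}):\mathbb{F}_p]$.
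\end{proof}

\begin{thm}\label{explicit}
Suppose that $D$ is compatible with $\mu$. For $1\le i\le d$ and $n\ge1$, choose pairwise distinct primes $\ell_{i,n}\ge p^{n^2}$ and elements $a_{i,n}\in\Fb$ of degree $\ell_{i,n}$ over $\mathbb{F}_p$. Put
\[
x_i:=\sum_{n\ge1}[a_{i,n}]\,p^n,\qquad x:=(x_1,\dots,x_d).
\]
Then $\beta(x)$ is admissible, and the crystalline representation $V(D,\beta(x))$ is not geometric. It is irreducible if $D$ is isoclinic.
\end{thm}

\begin{proof}
By Lemma \ref{general}(2) it suffices to show that $x\notin E$. The map $\Gamma\to\prod_{i,n}\mathbb{Z}/\ell_{i,n}\mathbb{Z}$ is surjective. Hence $\Gamma x$ consists of all points obtained by replacing each digit $a_{i,n}$, independently of the others, by one of its conjugates.

Suppose that $x\in E$. By Lemma \ref{orbit} there are a point $y\in\Gamma x$, an integer $n_0$ and a narrow set $P$ such that $P$ contains every point of $\Gamma x$ whose digits agree with those of $y$ up to order $n_0$. Let $i$ and $C$ be as in the definition of a narrow set.

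For $n>n_0$, vary only the digit of $y$ with index $(i,n)$. We obtain $\ell_{i,n}$ points of $P$ on a line parallel to the $i$-th axis, at mutual distance $p^{-n}$. No two of them lie in the same ball of radius $p^{-n-1}$. Therefore $p^{n^2}\le C^{n+1}$ for all $n>n_0$, which is absurd.
\end{proof}

\section{Finite residue fields}

In this section $K$ is a finite extension of $\Qp$. The field $K$ is now locally compact, so the argument of \S\ref{inertia} does not apply. For direct summands we can instead differentiate along the space of subobjects.

\subsection{Direct summands}

We regard $\Fl_\mu(D'_K)(K)$ as a $\Qp$-analytic manifold. At a point $F$, let $\mathcal H_F$ be the $\Qp$-subspace of the tangent space spanned by the horizontal subspace and by the image of $\End(D')$. The latter image is the tangent space of the orbit of $F$ under the $p$-adic Lie group $\Aut(D')$.

\begin{prop}\label{summand}
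Let $D'$ be a $(\varphi,N,G_K)$-module. There are countably many analytic maps $F\colon M\to\Fl_\mu(D'_K)(K)$, with $M$ a second countable $\Qp$-analytic manifold, which have the following properties.
\begin{enumerate}
\item Their images contain every split geometric filtration.
\item On each $M$, the rank of $dF$ and the dimension of the $\Aut(D')$-orbit of $F(z)$ are constant.
\item We have $dF(T_zM)\subset\mathcal H_{F(z)}$ for all $z\in M$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix one of the period charts $(U,D,\Pi)$ of Proposition \ref{atlas}. In the $\Qp$-analytic manifold
\[
U(K)\times\Hom(D',D)\times\Hom(D,D')\times\Fl_\mu(D'_K)(K)
\]
consider the set $Z$ of points $(s,\iota,\rho,F)$ such that
\[
\rho\iota=1,\qquad\iota(F^j)\subset\Pi(s)^j,\qquad\rho(\Pi(s)^j)\subset F^j\qquad\text{for all }j .
\]
If $V(D',F)$ is a direct summand of some $V(D,\Pi(s))$, then $F$ lies in the image of $Z$.

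Locally $Z$ is cut out by finitely many analytic equations, so it is a countable union of sets of $\Qp$-points of affinoids. As in the proof of Lemma \ref{key}, Noetherian induction writes it as a countable union of manifolds $M$ satisfying (2). Letting the chart vary, we obtain (1).

To prove (3), take an analytic arc $(s(t),\iota(t),\rho(t),F(t))$ in $M$ and an analytic section $v(t)\in F(t)^j$. Dots denote derivatives at $t=0$, and all other quantities below are evaluated at $t=0$. We have $\iota(t)v(t)\in\Pi(s(t))^j$, and $\Pi$ is horizontal. Hence
\[
\dot\iota\,v+\iota\,\dot v\in\Pi(s)^{j-1}.
\]
Applying $\rho$ gives $\dot v+(\rho\dot\iota)\,v\in F^{j-1}$. This says that the sum of $\dot F$ and the class of $\rho\dot\iota$ is horizontal. Since $\Hom(D',D)$ is a $\Qp$-vector space, it contains $\dot\iota$, and so $\rho\dot\iota\in\End(D')$. Therefore $\dot F\in\mathcal H_F$.
\end{proof}

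\begin{proof}[Proof of Theorem \ref{finite}(2) and (3)]
(2) The horizontal subspace has codimension $[K:\Qp]\,m(\mu)$ over $\Qp$. By the hypothesis, $\mathcal H_F$ is therefore a proper subspace for every $F$. By the constant rank theorem, the image of each map in Proposition \ref{summand} is a countable union of submanifolds of positive codimension. Such a set has measure zero.

(3) By the Krull--Schmidt theorem, each of the countably many modules $D$ in Proposition \ref{atlas} has finitely many direct summands up to isomorphism. We may thus fix $D'$, and a type $\mu$ in which no two entries differ by $1$. Two admissible filtrations of $D'$ in the same $\Aut(D')$-orbit give isomorphic representations. Since $M$ is second countable, it suffices to show that each map $F$ of Proposition \ref{summand} locally takes its values in one orbit.

The horizontal subspace is zero, so $\mathcal H_F$ is the tangent space of the orbit of $F$. Consider the map
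\[
\Aut(D')\times M\to\Fl_\mu(D'_K)(K),\qquad(h,z)\mapsto hF(z).
\]
By parts (2) and (3) of the proposition it has constant rank, equal to the dimension $\delta$ of the orbits. It therefore sends a neighbourhood of a point $(1,z_0)$ onto a submanifold $I$ of dimension $\delta$. Near $1$, the map $h\mapsto hF(z_0)$ takes values in $I$ and has rank $\delta$. Its image thus contains a neighbourhood of $F(z_0)$ in $I$. Hence $F(z)$ lies in the orbit of $F(z_0)$ for all $z$ close to $z_0$.
\end{proof}

\begin{es}\label{Linv}
Let $K=\Qp$ and let $w\geq 1$ be odd. Define $D_w=\Qp e_1\oplus\Qp e_2$ by
\[
\varphi(e_1)=p^{(w+1)/2}e_1,\qquad\varphi(e_2)=p^{(w-1)/2}e_2,\qquad N(e_1)=e_2,\qquad N(e_2)=0 .
\]
For $x\in\Qp$, the filtration of type $(0,w)$ given by the line through $e_1+xe_2$ is admissible. Let $V_{w,x}$ be the associated semistable representation. Up to sign, $x$ is its $\mathcal L$-invariant. The only automorphisms of $D_w$ are the scalars, so these representations are pairwise non-isomorphic.

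For $w=1$ every $V_{w,x}$ is the first cohomology group of a Tate curve. For $w\ge3$, Theorem \ref{finite}(3) shows that only countably many of them are split geometric.
\end{es}

\subsection{Transversality does not pass to subrepresentations}

The only property of period charts used above is that they are horizontal. The following chart has every $V_{3,x}$ as a subrepresentation of one of its fibres.

\begin{es}\label{escape}
Let $D=D_3\otimes(\Qp f_1\oplus\Qp f_2)$, where $\varphi$ and $N$ act through the first factor. Put $v(x)=(e_1+xe_2)\otimes(f_1+xf_2)$, and define a filtration $\Pi(x)$ of type $(0,1,2,3)$ by
\[
\Pi(x)^3=\langle v\rangle,\qquad\Pi(x)^2=\langle v,v'\rangle,\qquad\Pi(x)^1=\langle v,v',v''\rangle,
\]
where primes denote derivatives in $x$. This family is horizontal by construction. If we identify $e_i$ with $f_i$, then $\Pi(x)^1$ is the space of symmetric tensors. The plane $\Pi(x)^2$ is a complement of $e_2\otimes\Qp^2$.

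Let $x\in\Qp$. We check that $\Pi(x)$ is admissible. We have $t_H(D)=t_N(D)=6$. The subobjects of $D$ are the spaces $e_1\otimes A+e_2\otimes B$ with $A\subset B\subset\Qp^2$, and for these $t_N=2\dim A+\dim B$. There are four cases for $(\dim A,\dim B)$.
\begin{itemize}
\item In the cases $(0,1)$ and $(0,2)$, the subobject meets $\Pi(x)^2$ trivially. Hence $t_H\le\dim B=t_N$.
\item In the case $(1,1)$, the subobject $D_3\otimes A$ meets the symmetric tensors in a line. Hence $t_H\le3=t_N$.
\item In the case $(1,2)$, the subobject meets $\Pi(x)^1$ in a plane and $\Pi(x)^2$ in a line. Hence $t_H\le4=t_N$.
\end{itemize}
The subobject $D_3\otimes(f_1+xf_2)$ meets $\Pi(x)^1$ in the line through $v(x)$. It therefore has jumps $(0,3)$, and it defines a subrepresentation
\[
V_{3,x}\subset V(D,\Pi(x))\qquad\text{for every }x\in\Qp .
\]
\end{es}

\begin{rem}
We do not know whether a family of this kind occurs in geometry. In particular, we do not know whether uncountably many of the $V_{3,x}$ are geometric representations of $G_{\Qp}$. Over $\Qb$, where $x$ may be any element of $\Qb$, the geometric values of $x$ form a thin set by Proposition \ref{thin}.
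\end{rem}

\end{document}
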